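\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Ac}{\mathbf{A}_{01}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\K}{\mathbb{F}}
\newcommand{\f}{\varphi}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}

\title{A classification of finitely-valued modal logics\\ by frame definability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every finite lattice with arbitrary additional operations, which classes of Kripke frames are definable in the associated many-valued modal logic. There are two main results: (1) the logic defines the same classes as classical modal logic if and only if some term that is not a tautology becomes one when all its variables are identified, and (2) as the algebra ranges over all non-trivial finite lattice algebras, exactly five collections of definable classes occur. We describe the five collections and show that the one belonging to a given algebra can be found in polynomial time. Badia, Caicedo and Noguera had proved that interpreting a Boolean algebra suffices for agreement with classical definability, and asked whether it is necessary. It follows from (1) that it is not. The proofs rest on a translation of quadratic size that works over any non-trivial finite lattice, distributive or not.

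\medskip
\noindent\emph{Keywords:} many-valued modal logics, frame definability, Goldblatt--Thomason theorem, finite lattices. \emph{MSC:} 03B45, 03B50, 03G10.
\end{abstract}

\section{Introduction}

A set of modal formulas singles out the class of Kripke frames in which it is valid. Some natural classes arise in this way, such as the reflexive frames, and others do not, such as the irreflexive ones. For elementary classes the dividing line is given by the Goldblatt--Thomason theorem~\cite{GT}: such a class is modally definable exactly when it is closed under generated subframes, disjoint unions and bounded morphic images, and reflects ultrafilter extensions.

The same question can be asked when formulas take their values in a finite lattice $\A$ with additional operations, the modalities being read as infima and suprema (see e.g.~\cite{BEGR,Fit}). Thomason~\cite{Tho} showed, under some restrictions on the language, that finitely many truth values yield no new definable classes. Teheux~\cite{Teh} proved a Goldblatt--Thomason theorem for the finite \L ukasiewicz chains. The most general result that we know of is due to Badia, Caicedo and Noguera~\cite{BCN}. They extended Thomason's theorem to every finite lattice algebra $\A$, and they proved that no classically definable class is lost if $\A$ interprets a Boolean algebra via a unary term. Their main open problem~\cite[\S4.2, \S6]{BCN} is whether this hypothesis is necessary.

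Here we describe the definable classes for every non-trivial finite lattice algebra. Call a term $t(x_1,\dots,x_k)$ \emph{diagonal} if $t(x,\dots,x)$ is a tautology of $\A$ while $t$ itself is not. Our first main result is that $\A$ defines all classically definable classes if and only if it has a diagonal term. This condition is strictly weaker than that of~\cite{BCN}. It holds, for instance, in all non-trivial finite ortholattices and integral residuated lattices. It also shows that an algebra which can define reflexivity can define everything that is classically definable. Our second main result is that the algebras without a diagonal term fall into exactly four further types, whose definable classes we describe explicitly.

The main difficulty is that a non-distributive lattice need not have a prime ideal, so there may be no homomorphism along which to turn a many-valued countermodel into a classical one. We construct instead, from the countermodel, an ideal that behaves like a prime ideal on the relevant values. The argument takes place in a finite monoid and is modelled on the proof, by H.~Fitting's lemma, that an indecomposable module of finite length has a local endomorphism ring~\cite[\S19]{Lam}. We also borrow the least and greatest preimages of McKenzie's theory of bounded homomorphisms~\cite{McK}, and the device, used in~\cite{BCN}, of imposing side conditions up to the modal rank of a formula. Diagonal terms are a weak relative of the implications of protoalgebraic logics~\cite{BP}, and the role of serial frames in the classification is reminiscent of Makinson's theorem~\cite{Mak}. An exact algebraic criterion for a different notion of expressivity, the Hennessy--Milner property over chains, was given by Marti and Metcalfe~\cite{MM}.

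In \S\ref{pre} we fix notation and state what we use from~\cite{BCN}. In \S\ref{trans} we construct the translation. The two main results are proved in \S\ref{first} and \S\ref{second}, and \S\ref{related} draws consequences for the Goldblatt--Thomason theorem and for other notions of validity. Complexity is treated in \S\ref{comp}, and \S\ref{con} lists some remaining questions.

\section{Preliminaries}\label{pre}

A \emph{lattice algebra} is a lattice with any family of additional finitary operations. Throughout, $\A$ is a finite lattice algebra with at least two elements. Its bounds $0$ and $1$ need not be named by terms, and $\Ac$ denotes the expansion of $\A$ by constants for them. A \emph{tautology} of $\A$ is a term whose value is always $1$. An \emph{ideal} of $\A$ is a down-set that contains $0$ and is closed under $\vee$.

The \emph{$\A$-formulas} are built from variables by the operations of $\A$ and by $\Box$ and $\Diamond$. Those that use only $\wedge,\vee,\Box,\Diamond$ are \emph{lattice formulas}. \emph{Classical formulas} are built from variables and $\top,\bot$ by $\neg,\wedge,\vee,\Box,\Diamond$, and are evaluated in the two-element Boolean algebra $\two$. A classical formula is \emph{closed} if it has no variables. The \emph{rank} of a formula is the maximal nesting of modalities in it.

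A \emph{frame} is a pair $\F=\tuple{W,R}$ with $W\neq\emptyset$ and $R\subseteq W^2$. A \emph{dead end} is a world without successors, and $\F$ is \emph{serial} if it has no dead ends. An \emph{$\A$-valued model} $\M$ on $\F$ assigns an element of $A$ to each variable at each world. The value $\val{\theta}^{\M}_w$, or simply $\val{\theta}_w$, is computed world by world for the operations of $\A$, and
\[
\val{\Box\theta}_w=\bigwedge\{\val{\theta}_v\mid Rwv\},\qquad
\val{\Diamond\theta}_w=\bigvee\{\val{\theta}_v\mid Rwv\}.
\]
We put $\Box^{\le n}\theta=\bigwedge_{k=0}^n\Box^k\theta$ and $\Diamond^{\le n}\theta=\bigvee_{k=0}^n\Diamond^k\theta$. Their values at $w$ are the meet and the join of the values of $\theta$ on the set $W_n(w)$ of worlds reachable from $w$ in at most $n$ steps. Note that $w\in W_n(w)$.

An $\A$-formula $\theta$ is \emph{refutable at} a world $w$ of $\F$ if $\val{\theta}_w\ne1$ in some $\A$-valued model on $\F$. It is \emph{valid} in $\F$ if it is refutable at no world. A class $\K$ of frames is \emph{$\A$-definable} if it consists of the frames validating some set of $\A$-formulas. The same terminology applies to classical formulas and $\two$. The class of all frames is always definable, by the empty set.

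\begin{Thm}[{\cite[\S3 and \S4.1]{BCN}, extending \cite{Tho}}]\label{known}
Let $\theta$ be an $\A$-formula.
\begin{enumerate}
\item[(i)] For each $a\in A$ there is a classical formula $T^a(\theta)$, in variables $p^c$ with $p$ a variable and $c\in A$, with the following property. In any $\A$-valued model, $\val{\theta}_w=a$ iff $T^a(\theta)$ is true at $w$ when each $p^c$ is made true exactly where $p$ has value $c$.
\item[(ii)] Some classical formula is valid in exactly the same frames as $\theta$. Hence every $\A$-definable class is $\two$-definable.
\end{enumerate}
\end{Thm}

\section{Translating classical modal logic into lattice-valued modal logic}\label{trans}

This section uses only the lattice reduct of $\A$. Since no negation is available, a classical formula will be translated into a \emph{pair} of formulas.

\begin{Thm}[Translation Theorem]\label{translation}
Fix a non-empty set $P\subseteq\{\tuple{a,b}\in A^2\mid a\not\le b\}$. From each classical formula $\f$ one can compute in polynomial time lattice formulas $\f^-$ and $\f^+$, of the same rank as $\f$ and of length $O(|\f|^2)$, such that for each frame $\F$ and each world $w$ the following are equivalent:
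\begin{enumerate}
\item[(a)] $\f$ is refutable at $w$;
\item[(b)] $\tuple{\val{\f^-}_w,\val{\f^+}_w}\in P$ in some $\A$-valued model on $\F$.
\end{enumerate}
\end{Thm}

We need three lemmas. The first provides terms that turn an arbitrary map into one that preserves joins, or meets. Take variables $x_b$ for $b\in A$. For a term $t$ in these variables and a map $h\colon A\to A$, write $t(h)$ for the value of $t$ under $x_b\mapsto h(b)$.

\begin{Lem}[cf.~\cite{McK}]\label{terms}
There are $\{\wedge,\vee\}$-terms $L_a$ and $U_a$ $(a\in A)$ in the variables $x_b$ such that, for all $a,a'\in A$ and $h\colon A\to A$:
\begin{enumerate}
\item[(i)] $L_a(h)\le h(a)\le U_a(h)$ and $L_a(\id)=a=U_a(\id)$;
\item[(ii)] $L_{a\vee a'}(h)=L_a(h)\vee L_{a'}(h)$ and $U_{a\wedge a'}(h)=U_a(h)\wedge U_{a'}(h)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The $\{\wedge,\vee\}$-terms induce finitely many functions $A^A\to A$. Those with $t(\id)\ge a$ include $x_a$ and are closed under $\wedge$, so there is a pointwise least one, $L_a$. Then $L_a\le x_a$, which gives (i). By minimality, $a\le a'$ implies $L_a\le L_{a'}$, so $L_a\vee L_{a'}\le L_{a\vee a'}$. The reverse inequality also holds by minimality, because $(L_a\vee L_{a'})(\id)=a\vee a'$. The terms $U_a$ are obtained dually.
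\end{proof}

Let $S$ be the set of all pairs $r=\tuple{r^-,r^+}$ of maps $A\to A$ such that $r^-$ preserves binary joins, $r^+$ preserves binary meets, and $r^-\le r^+$ pointwise. Both maps are then monotone, and $S$ is a finite monoid under
\[
rs=\tuple{r^-\circ s^-,\ r^+\circ s^+}.
\]

\begin{Def}
Let $r,s,\alpha,\beta\in S$.
\begin{itemize}
\item We write $r\perp s$ if $r^-(1)\le s^+(0)$ and $s^-(1)\le r^+(0)$.
\item We call $r$ \emph{null} if $r\perp r$, and \emph{nilpotent} if $r^k$ is null for some $k\ge1$.
\item We put $N=\{r\in S\mid rs\text{ is nilpotent for every }s\in S\}$.
\item The pair $\tuple{\alpha,\beta}$ \emph{splits} $r$ if $\alpha\perp\beta$ and, pointwise, $r^-\le\alpha^-\vee\beta^-$ and $\alpha^+\wedge\beta^+\le r^+$.
\end{itemize}
\end{Def}

For all $u,g,g'\in S$ we have
\begin{equation}\label{orth}
r\perp s\quad\Longrightarrow\quad urg\perp usg'.
\end{equation}
Indeed, $(urg)^-(1)\le u^-(r^-(1))\le u^+(s^+(0))\le(usg')^+(0)$, and symmetrically. In particular, a product with a null factor is null. Since $u^-$ preserves joins and $u^+$ preserves meets, it also follows that
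\begin{equation}\label{split}
\tuple{\alpha,\beta}\text{ splits }r\quad\Longrightarrow\quad\tuple{u\alpha g,u\beta g}\text{ splits }urg.
\end{equation}
The next lemma says that $N$ behaves like the radical of a finite ring, with splittings in the role of sums.

\begin{Lem}\label{radical}\leavevmode
\begin{enumerate}
\item[(i)] Null elements belong to $N$, elements of $N$ are nilpotent, and $SNS\subseteq N$.
\item[(ii)] Every product of $|S|+1$ elements of $N$ is null.
\item[(iii)] If $\tuple{\alpha,\beta}$ splits $r$ and $\alpha,\beta\in N$, then $r\in N$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The first two claims and the inclusion $NS\subseteq N$ are immediate. If $r\in N$ and $u,s\in S$, then $(urs)^{k+1}=u(rsu)^krs$ is null for large $k$. Hence $ur\in N$.

(ii) Two of the $|S|+1$ non-empty initial segments of the product have the same value $\pi$. Thus $\pi=\pi g$, where $g$ is a non-empty product of elements of $N$. By (i), some $g^k$ is null. So $\pi=\pi g^k$ is null, and so is the whole product.

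(iii) For each $s\in S$, the pair $\tuple{\alpha s,\beta s}$ lies in $N\times N$ and splits $rs$. It is therefore enough to show that the hypothesis of (iii) makes $r$ nilpotent. Let $\Pi_k$ be the set of words of length $k$ in the two letters $\alpha,\beta$, evaluated in $S$. As $\alpha^-,\beta^-$ preserve joins and $\alpha^+,\beta^+$ preserve meets, induction on $k$ gives
\[
(r^k)^-\le\bigvee_{\pi\in\Pi_k}\pi^-,\qquad \bigwedge_{\pi\in\Pi_k}\pi^+\le(r^k)^+.
\]
Take $k=|S|+1$. Then $\pi\perp\pi'$ for all $\pi,\pi'\in\Pi_k$. For equal words this is (ii). Distinct words have the forms $u\alpha g$ and $u\beta g'$, where $u$ is their longest common initial segment, so (\ref{orth}) applies. Consequently
\[
(r^k)^-(1)\le\bigvee_{\pi\in\Pi_k}\pi^-(1)\le\bigwedge_{\pi\in\Pi_k}\pi^+(0)\le(r^k)^+(0).\qedhere
\]
\end{proof}

We can now produce the substitute for a prime ideal. It is essential that a single ideal serves all splittings of $r$, since different worlds and variables will give different splittings.

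\begin{Lem}[Ideal Lemma]\label{ideal}
For each $r\in S\setminus N$ there is an ideal $I$ of $\A$ such that $r^-(1)\notin I$ and, whenever $\tuple{\alpha,\beta}$ splits $r$, we have $\alpha^-(1)\in I$ or $\beta^-(1)\in I$.
\end{Lem}

\begin{proof}
The set $rS\setminus N$ contains $r$. Choose an element $f=ru$ of this set for which $c=f^+(0)$ is maximal. Since $f\notin N$, there is $s\in S$ such that $e=fs$ is not nilpotent. Then neither $e$ nor $e^2=erus$ is in $N$, and so $er\notin N$. We claim that, for all $g\in S$,
\begin{equation}\label{max}
eg\notin N\quad\Longrightarrow\quad(eg)^+(0)=c.
\end{equation}
Indeed, such an $eg$ lies in $rS\setminus N$, and $(eg)^+(0)=f^+((sg)^+(0))\ge c$. Equality follows by maximality.

Let $I=\{a\in A\mid e^-(a)\le c\}$. It is a down-set closed under joins. It contains $0$ because $e^-(0)\le e^+(0)=c$ by (\ref{max}). As $er$ is not null, (\ref{max}) gives $e^-(r^-(1))\not\le(er)^+(0)=c$, that is, $r^-(1)\notin I$.

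Suppose that $\tuple{\alpha,\beta}$ splits $r$. Then $\tuple{e\alpha,e\beta}$ splits $er$ by (\ref{split}). By Lemma~\ref{radical}(iii), one of its components is outside $N$, say $e\alpha$. From $e\alpha\perp e\beta$ and (\ref{max}) we get $e^-(\beta^-(1))\le(e\alpha)^+(0)=c$. Thus $\beta^-(1)\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{translation}]
The monoid $S$ acts on $A^2$ by $r\cdot\tuple{a,b}=\tuple{r^-(a),r^+(b)}$. Fix $\tuple{j,m}\in P$ whose orbit $S\cdot\tuple{j,m}$ has the least cardinality among the orbits of members of $P$. We claim that
\begin{equation}\label{orbit}
r\cdot\tuple{j,m}\in P\quad\Longrightarrow\quad r\notin N.
\end{equation}
The orbit of $r\cdot\tuple{j,m}$ is contained in that of $\tuple{j,m}$, so under the hypothesis the two are equal. Hence $sr\cdot\tuple{j,m}=\tuple{j,m}$ for some $s\in S$. If a power $g$ of $sr$ were null, we would have $j=g^-(j)\le g^-(1)\le g^+(0)\le g^+(m)=m$, contrary to $\tuple{j,m}\in P$. So $sr\notin N$, and therefore $r\notin N$.

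Let $\f$ have rank $n$. Replacing $\top$ and $\bot$ by $p\vee\neg p$ and $p\wedge\neg p$, we may assume that they do not occur. Let $\psi$ be the negation normal form of $\neg\f$, which is built from literals by $\wedge,\vee,\Box,\Diamond$. Below, $p$ ranges over the variables of $\f$, $\ell$ ranges over the literals $p,\neg p$, and $\bar\ell$ is the literal opposite to $\ell$. Take distinct variables $y_\ell$ and $z_b$ $(b\in A)$. For $a\in A$ put
\[
D^\ell_a=L_a\big((z_b\wedge y_\ell)_{b\in A}\big),\qquad
E^\ell_a=U_a\big((z_b\vee y_{\bar\ell})_{b\in A}\big).
\]
If $\chi$ is built from these literals by $\wedge,\vee,\Box,\Diamond$, let $\chi^\sharp$ result from replacing each literal $\ell$ by $D^\ell_1$. Define
\[
\lambda_a=\psi^\sharp\wedge\Box^{\le n}\bigwedge_p\,(D^p_a\vee D^{\neg p}_a),\qquad
\mu_a=\Diamond^{\le n}\bigvee_p\,(E^p_a\wedge E^{\neg p}_a),
\]
\[
\f^-=L_j\big((\lambda_a)_{a\in A}\big),\qquad \f^+=U_m\big((\mu_a)_{a\in A}\big).
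\]
The terms $L_a,U_a$ do not depend on $\f$, so the claims about rank, length and computability hold.

\medskip
(a)$\Rightarrow$(b): Take a classical model on $\F$ in which $\psi$ is true at $w$. At each world, give $z_b$ the value $b$, and give $y_\ell$ the value $1$ or $0$ according as $\ell$ is true or false there. By Lemma~\ref{terms}(i), the pair of values of $D^\ell_a$ and $E^\ell_a$ is $\tuple{a,a}$ where $\ell$ is true and $\tuple{0,1}$ where $\ell$ is false. In particular $D^\ell_1$ takes the classical value of $\ell$, so $\val{\psi^\sharp}_w=1$. Moreover, $D^p_a\vee D^{\neg p}_a$ and $E^p_a\wedge E^{\neg p}_a$ have the value $a$ everywhere. Hence $\val{\lambda_a}_w=a=\val{\mu_a}_w$ for all $a$. It follows that $\val{\f^-}_w=L_j(\id)=j$ and $\val{\f^+}_w=U_m(\id)=m$.

\medskip
(b)$\Rightarrow$(a): Take a model as in (b). For each world $v$ and each literal $\ell$, define $\alpha_{v,\ell}$ by
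\[
\alpha_{v,\ell}^-(a)=\val{D^\ell_a}_v,\qquad\alpha_{v,\ell}^+(a)=\val{E^\ell_a}_v.
\]
Lemma~\ref{terms}(i) gives $\val{D^\ell_a}_v\le\val{z_a}_v\le\val{E^\ell_a}_v$. Together with Lemma~\ref{terms}(ii), this shows that $\alpha_{v,\ell}\in S$. Lemma~\ref{terms}(i) also gives $\val{D^\ell_1}_v\le\val{y_\ell}_v\le\val{E^{\bar\ell}_0}_v$ for each $\ell$, whence $\alpha_{v,p}\perp\alpha_{v,\neg p}$. Next define $r$ by
\[
r^-(a)=\val{L_a((\lambda_b)_{b\in A})}_w,\qquad r^+(a)=\val{U_a((\mu_b)_{b\in A})}_w.
\]
For all $v\in W_n(w)$, all $p$ and all $a$ we have
\begin{align*}
r^-(a)\le\val{\lambda_a}_w&\le\alpha^-_{v,p}(a)\vee\alpha^-_{v,\neg p}(a)\le\val{z_a}_v\\
&\le\alpha^+_{v,p}(a)\wedge\alpha^+_{v,\neg p}(a)\le\val{\mu_a}_w\le r^+(a).
\end{align*}
Thus $r\in S$, and $\tuple{\alpha_{v,p},\alpha_{v,\neg p}}$ splits $r$ for all such $v$ and $p$. Since $r\cdot\tuple{j,m}=\tuple{\val{\f^-}_w,\val{\f^+}_w}\in P$, we have $r\notin N$ by (\ref{orbit}). Let $I$ be the ideal given by Lemma~\ref{ideal}. Define a classical model on $\F$ by
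\[
v\models p\quad\text{iff}\quad\val{D^p_1}_v\notin I.
\]
We show by induction on $\chi$ that, if $v\in W_k(w)$ and $k+\mathrm{rank}(\chi)\le n$, then
\begin{equation}\label{decode}
\val{\chi^\sharp}_v\notin I\quad\Longrightarrow\quad v\models\chi.
\end{equation}
For $\chi=p$ this is the definition. For $\chi=\neg p$ the hypothesis says that $\alpha^-_{v,\neg p}(1)\notin I$. Lemma~\ref{ideal} then gives $\val{D^p_1}_v=\alpha^-_{v,p}(1)\in I$, so $v\models\neg p$. The steps for $\wedge$ and $\Box$ hold because, if the meet of a subset of $A$ is outside $I$, then all its members are. The steps for $\vee$ and $\Diamond$ hold because, if the join of a subset of the finite lattice $A$ is outside $I$, then some member is.

Finally, $r^-(1)\le\val{\lambda_1}_w\le\val{\psi^\sharp}_w$ and $r^-(1)\notin I$. So $\val{\psi^\sharp}_w\notin I$, and (\ref{decode}) yields $w\models\psi$. Hence $\f$ is refutable at $w$.
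\end{proof}

\section{Modal frame definability}\label{main}

We now bring in the additional operations of $\A$. We first identify the algebras that have the full classical defining power, and then determine what the others define.

\subsection{When do $\A$-definability and $\two$-definability coincide?}\label{first}

\begin{Def}
A term $t(x_1,\dots,x_k)$ is a \emph{diagonal term} of $\A$ if $t(x,\dots,x)$ is a tautology of $\A$ and $t(x_1,\dots,x_k)$ is not.
\end{Def}

\begin{Exm}\label{exinterp}
The hypothesis of~\cite{BCN}, that $\A$ interprets a (non-trivial) Boolean algebra, provides unary terms $s$ and $\neg$ such that $s(1)=1$ and the kernel of $s$ is a congruence of $\tuple{A,\wedge,\vee,\neg}$ with a non-trivial Boolean quotient. Then $s(x\vee\neg y)$ is a diagonal term, since $a\vee\neg a$ is always congruent to $1$ and $0\vee\neg1$ is not.
\end{Exm}

\begin{Exm}\label{exnew}
The term $x\to y$ is diagonal in every non-trivial integral residuated lattice, and $x\vee\neg y$ is diagonal in every non-trivial ortholattice. Consider the six-element ortholattice $\mathbf{MO}_2$. It has four atoms, any two of which have meet $0$ and join $1$. A lattice homomorphism onto $\two$ would identify two atoms, and hence $0$ and $1$. So $\mathbf{MO}_2$ has a diagonal term but interprets no non-trivial Boolean algebra. The same is true of $\tuple{\{0,1\},\wedge,\vee,\to}$, where every unary term fixes $1$ and so none can serve as $\neg$.
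\end{Exm}

\begin{Thm}\label{char}
For a non-trivial finite lattice algebra $\A$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\A$ has a diagonal term.
\item[(2)] From each classical formula $\f$ one can compute in polynomial time an $\A$-formula $\f^\circ$, of the same rank and of length $O(|\f|^2)$, which in every frame is refutable at the same worlds as $\f$.
\item[(3)] The $\A$-definable classes of frames are exactly the $\two$-definable ones.
\item[(4)] The class of reflexive frames is $\A$-definable.
\item[(5)] Some $\A$-formula is valid in one serial frame and not in another.
\end{enumerate}
\end{Thm}

By Example~\ref{exinterp}, the theorem covers all the algebras treated in~\cite[\S4.2]{BCN}. By Example~\ref{exnew}, it answers the question asked there in the negative. To prove that diagonal terms are necessary, we first reformulate their existence. For $b\in A$, let $B_b$ be the subuniverse of $\A^2$ generated by $A\times\{b\}$.

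\begin{Pro}\label{test}
$\A$ has a diagonal term iff there is $d\ne1$ such that $\tuple{d,1}\in B_b$ for all $b\in A$.
\end{Pro}

\begin{proof}
If $t$ is diagonal, take $d=t(c_1,\dots,c_k)\ne1$. Applying $t$ to the pairs $\tuple{c_i,b}$ gives $\tuple{d,1}\in B_b$. Conversely, $\tuple{d,1}\in B_b$ means that some term $t_b$ in the variables $x_a$ $(a\in A)$ satisfies $t_b(\id)=d$ and $t_b(b,\dots,b)=1$. If this holds for every $b$, then $t=\bigvee_b t_b$ satisfies $t(\id)=d\neq1$ and $t(b,\dots,b)=1$ for all $b$.
\end{proof}

Given a frame, let $\M_b$ be the model on it in which every variable has the value $b$ at every world. For an $\A$-formula $\theta$, let $\hat\theta(x)$ be the term obtained by erasing all modalities and replacing all variables by $x$.

\begin{Pro}\label{constant}
Suppose that $\A$ has no diagonal term, and let $\theta$ be an $\A$-formula.
\begin{enumerate}
\item[(i)] Assume that $\F$ is serial or that $\A$ has constants for $0$ and $1$. If $\theta$ is refutable at a world $w$ of $\F$, then $\val{\theta}^{\M_b}_w\ne1$ for some $b\in A$.
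\item[(ii)] If $\hat\theta$ is a tautology, then $\theta$ is valid in all serial frames. Otherwise it is valid in none.
\end{enumerate}
\end{Pro}

\begin{proof}
(i) Let $\val{\theta}^{\M}_w=d\ne1$. By Proposition~\ref{test}, there is $b$ with $\tuple{d,1}\notin B_b$. It suffices to show that $\tuple{\val{\chi}^{\M}_v,\val{\chi}^{\M_b}_v}\in B_b$ for all formulas $\chi$ and worlds $v$. We use induction on $\chi$. Variables give generators of $B_b$, and $B_b$ is closed under the operations of $\A$. The pair for $\Box\chi$ or $\Diamond\chi$ at $v$ is the meet or join of the finite set of pairs for $\chi$ at the successors of $v$. If this set is non-empty, the result is in $B_b$. If it is empty, then $\F$ is not serial, and the result $\tuple{1,1}$ or $\tuple{0,0}$ is the value of a constant.

(ii) In a serial frame, $\val{\theta}^{\M_b}_w=\hat\theta(b)$ for every $w$. Now apply (i).
\end{proof}

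\begin{proof}[Proof of Theorem~\ref{char}]
(1)$\Rightarrow$(2): Let $t(x_1,\dots,x_k)$ be diagonal. Let $P$ be the set of pairs $\tuple{a,b}$ such that
\[
t\big((c_1\wedge a)\vee b,\ \dots,\ (c_k\wedge a)\vee b\big)\ne1\quad\text{for some }c_1,\dots,c_k\in A.
\]
Since $t$ is not a tautology, $\tuple{1,0}\in P$. If $a\le b$, then all the displayed arguments equal $b$, so $\tuple{a,b}\notin P$. Thus Theorem~\ref{translation} applies to $P$. With new variables $q_1,\dots,q_k$, put
\begin{equation}\label{circ}
\f^\circ=t\big((q_1\wedge\f^-)\vee\f^+,\ \dots,\ (q_k\wedge\f^-)\vee\f^+\big).
\end{equation}
The values of the $q_i$ can be chosen freely. Hence $\f^\circ$ is refutable at $w$ iff $\tuple{\val{\f^-}_w,\val{\f^+}_w}\in P$ in some model on the frame, iff $\f$ is refutable at $w$.

(2)$\Rightarrow$(3): One inclusion follows from (2), and the other is Theorem~\ref{known}(ii).

(3)$\Rightarrow$(4): Reflexivity is classically defined by $\neg\Box p\vee p$.

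(4)$\Rightarrow$(5): The reflexive singleton and the irreflexive two-element cycle are both serial.

(5)$\Rightarrow$(1): This follows from Proposition~\ref{constant}(ii).
\end{proof}

\subsection{What do the remaining algebras define?}\label{second}

Without a diagonal term, a logic cannot tell serial frames apart. It may still say a good deal about other frames, because at a dead end $\Box q$ and $\Diamond q$ take the values $1$ and $0$ even if $\A$ has no names for them. This is why $\Ac$ enters the classification. If $\A$ has a diagonal term, then it has a tautology and $\Ac$ has a diagonal term. So each algebra has exactly one of the following \emph{types}:

\begin{center}
\begin{tabular}{c|ccc}
Type & diagonal term in $\A$ & diagonal term in $\Ac$ & tautology in $\A$\\\hline
I & yes & yes & yes\\
II & no & yes & yes\\
III & no & yes & no\\
IV & no & no & yes\\
V & no & no & no
\end{tabular}
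\end{center}

\begin{Exm}\label{extypes}
All five types occur. The algebra $\two$ has type~I. An algebra with monotone operations has no diagonal term, since $t(0,\dots,0)=1$ forces $t$ to be a tautology. Hence a non-trivial finite lattice has type~V, and it has type~IV once its bounds are named. The algebra $\tuple{\{0,1\},\wedge,\vee,x\wedge\neg y}$ has type~III: its operations preserve $0$, and adding the constant $1$ makes negation definable.

For type~II, take the chain $0<\frac12<1$ with the constant $1$ and the operation
\[
f(x,y,z)=\begin{cases}1&\text{if $x=y$ and $z=0$,}\\ \frac12&\text{otherwise.}\end{cases}
\]
Then $f(x,y,0)$ is a diagonal term of $\Ac$. On the other hand, $(A\times\{\frac12\})\cup\{\tuple{1,1}\}$ is a subuniverse of $\A^2$, so $\A$ has no diagonal term by Proposition~\ref{test}.
\end{Exm}

\begin{Thm}\label{class}
Let $\A$ be a non-trivial finite lattice algebra, and let $\K$ be a class of frames other than the class of all frames. According to the type of $\A$, the class $\K$ is $\A$-definable if and only if:
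\begin{enumerate}
\item[I.] $\K$ is $\two$-definable;
\item[II.] $\K$ is $\two$-definable and contains either all serial frames or none;
\item[III.] $\K$ is $\two$-definable and contains no serial frame;
\item[IV.] $\K$ is definable by closed classical formulas;
\item[V.] $\K$ is definable by closed classical formulas and contains no serial frame.
\end{enumerate}
These five collections are distinct. Thus two algebras define the same classes of frames iff they have the same type.
\end{Thm}

For the proof, call a world $w$ \emph{$n$-shallow} if $W_n(w)$ contains a dead end. With a variable $q$, put
\[
1_n=\Diamond^{\le n}\Box q,\qquad 0_n=\Box^{\le n}\Diamond q.
\]
At an $n$-shallow world these formulas have the values $1$ and $0$ in every model. At any other world, $1_n$ has the value $0$ when $q$ is $0$ everywhere. So $1_n$ is valid exactly in the frames all of whose worlds are $n$-shallow. For an $\Ac$-formula $\theta$, let $\theta^{[n]}$ be the $\A$-formula obtained by replacing the added constants $1$ and $0$ by $1_n$ and $0_n$.

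\begin{Pro}\label{noserial}
Every $\Ac$-definable class $\K$ that contains no serial frame is $\A$-definable.
\end{Pro}

\begin{proof}
Let $\Theta$ define $\K$. Some $\theta_0\in\Theta$ is refuted in the reflexive singleton, say by the assignment $p\mapsto c_p$. Let $n$ be its rank. In any frame, give each variable $p$ the value $c_p$ at all worlds. At a world that is not $n$-shallow, $\theta_0$ then has the same value as in the singleton, and so is refuted. Hence all worlds of all frames in $\K$ are $n$-shallow. In frames with this property, $\theta$ and $\theta^{[n]}$ always have equal values. Therefore $\{1_n\}\cup\{\theta^{[n]}\mid\theta\in\Theta\}$ defines $\K$.
\end{proof}

In the next case the constants can be simulated at some worlds only. This is enough because the translation (\ref{circ}) uses nothing but lattice operations inside the modalities.

\begin{Pro}\label{allserial}
Suppose that $\A$ has a tautology $\sigma$ and that $\Ac$ has a diagonal term. Then every $\two$-definable class that contains all serial frames is $\A$-definable.
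\end{Pro}

\begin{proof}
Let $\f$ be a classical formula of rank $n$ that is valid in all serial frames. Form the $\Ac$-formula $\f^\circ$ as in (\ref{circ}), using a diagonal term of $\Ac$. It suffices to show that the $\A$-formula
\[
\f'=(\f^\circ)^{[n]}\vee\Box^{\le n}\Diamond\sigma
\]
is refutable at the same worlds as $\f$.

Suppose that $w$ is $n$-shallow. Then the second disjunct has the value $0$ at $w$. No constant occurs in $\f^\circ$ within the scope of a modality, so $\val{\f'}_w=\val{\f^\circ}_w$ in every model. Hence $\f'$ is refutable at $w$ iff $\f$ is.

Suppose that $w$ is not $n$-shallow. Then the second disjunct has the value $1$, so $\f'$ is not refutable at $w$. Nor is $\f$: adding a loop at each dead end produces a serial frame and does not change the truth value of $\f$ at $w$.
\end{proof}

\begin{Pro}\label{closed}\leavevmode
\begin{enumerate}
\item[(i)] If $\A$ has a tautology, every class definable by closed classical formulas is $\A$-definable.
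\item[(ii)] If $\Ac$ has no diagonal term, every $\A$-definable class is definable by closed classical formulas.
\end{enumerate}
\end{Pro}

\begin{proof}
(i) A closed formula is equivalent to one built from $\top,\bot$ by $\wedge,\vee,\Box,\Diamond$. In the latter, replace $\top$ by a tautology and $\bot$ by a variable $q$. By monotonicity, the result takes its least value at each world when $q$ is $0$ everywhere. That value is the classical value of the closed formula.

(ii) By Proposition~\ref{constant}(i) applied to $\Ac$, an $\A$-formula $\theta$ is valid in a frame iff $\val{\theta}^{\M_b}_w=1$ for all $b$ and $w$. By Theorem~\ref{known}(i), the condition $\val{\theta}^{\M_b}_w=1$ is expressed at $w$ by a closed formula, namely $T^1(\theta)$ with $\top$ substituted for each $p^b$ and $\bot$ for each $p^c$ with $c\ne b$. The conjunction of these formulas over $b\in A$ defines the same class as $\theta$.
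\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Type~I is settled by Theorem~\ref{char}, so assume that $\A$ has no diagonal term.

($\Rightarrow$): Let $\Theta$ define $\K$. It is non-empty, since $\K$ omits some frame. The class $\K$ is $\two$-definable by Theorem~\ref{known}(ii), and it contains all serial frames or none by Proposition~\ref{constant}(ii). In types III and V, no $\hat\theta$ with $\theta\in\Theta$ is a tautology, so $\K$ contains none. In types IV and V, Proposition~\ref{closed}(ii) shows that $\K$ is definable by closed formulas.

($\Leftarrow$): In types II and III, $\K$ is $\Ac$-definable by Theorem~\ref{char}. If it contains no serial frame, apply Proposition~\ref{noserial}. The other case of type~II is Proposition~\ref{allserial}. Type~IV is Proposition~\ref{closed}(i). In type~V, $\K$ is $\Ac$-definable by Proposition~\ref{closed}(i) applied to $\Ac$, and Proposition~\ref{noserial} applies again.

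It remains to distinguish the five collections. Reflexivity is definable only in type~I. Seriality, given by $\Diamond\top$, is definable exactly in types I, II and IV. Finally, consider the class defined by $\Box\Box\bot\wedge(\Box p\vee\Box\neg p)$, which has no serial member. It contains the frame consisting of a root that sees one dead end, but not the frame consisting of a root that sees two dead ends. These two frames validate the same closed formulas. So this class is definable exactly in types I, II and III.
\end{proof}

\subsection{The Goldblatt--Thomason theorem and other notions of validity}\label{related}

Theorem~\ref{char} gives the exact range of the finitely-valued Goldblatt--Thomason theorem of~\cite{Teh,BCN}.

\begin{Cor}
$\A$ has a diagonal term if and only if the following holds: an elementary class of frames is $\A$-definable iff it is closed under generated subframes, disjoint unions and bounded morphic images, and reflects ultrafilter extensions.
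\end{Cor}

\begin{proof}
If $\A$ has a diagonal term, combine Theorem~\ref{char} with the classical theorem~\cite{GT}. Conversely, the reflexive frames form an elementary class with the four properties, so the statement implies condition~(4) of Theorem~\ref{char}.
\end{proof}

In logics without implication, such as positive modal logic~\cite{Dun}, it is customary to work with inequalities. Say that $\theta\le\theta'$ is valid in a frame if $\val{\theta}_w\le\val{\theta'}_w$ at all worlds of all $\A$-valued models on it. For this notion no hypothesis on the algebra is needed.

\begin{Cor}
For every non-trivial finite lattice algebra $\A$, a class of frames is definable by inequalities between $\A$-formulas iff it is $\two$-definable. Inequalities between lattice formulas suffice.
\end{Cor}

\begin{proof}
Apply Theorem~\ref{translation} with $P=\{\tuple{a,b}\mid a\not\le b\}$. Then $\f^-\le\f^+$ is valid in the same frames as $\f$. For the converse, expand $\A$ by the $\{0,1\}$-valued characteristic function of $\le$ and use Theorem~\ref{known}(ii).
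\end{proof}

\begin{Rmk}
Conditions (1)--(4) of Theorem~\ref{char} remain equivalent for an arbitrary set $G\subseteq A$ of designated values, that is, when ``equal to $1$'' is replaced by ``in $G$'' in the definitions of tautology and validity. The proofs of (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are unchanged. For (2)$\Rightarrow$(3), apply Theorem~\ref{known}(ii) to the expansion of $\A$ by the characteristic function of $G$.

For (4)$\Rightarrow$(1), take $\theta$ valid in the reflexive singleton and not in the irreflexive two-element cycle. Replace each occurrence of a variable $p$ under an odd number of modalities by a new variable $p'$, and erase the modalities. The resulting term computes the value of $\theta$ at a world of the cycle, so it is not a tautology. Identifying its variables gives $\hat\theta$, which is a tautology because $\theta$ is valid in the singleton.
\end{Rmk}

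\section{Applications to computational complexity}\label{comp}

In this section algebras have finitely many operations. The definition of the types quantifies over all terms, but it can be checked without searching for terms.

\begin{Thm}
The type of $\A$ can be computed in polynomial time from its operation tables. In particular, one can decide in polynomial time whether $\A$ defines the same classes of frames as classical modal logic, and whether two given algebras define the same classes.
\end{Thm}

\begin{proof}
A generated subuniverse of $\A$ or $\A^2$ can be computed in polynomial time by repeatedly applying the operations. So Proposition~\ref{test} decides whether $\A$ and $\Ac$ have diagonal terms.

Moreover, $\A$ has a tautology iff, for each $b\in A$, the subuniverse generated by $b$ contains $1$. The condition is clearly necessary. If it holds, choose unary terms $t_b$ with $t_b(b)=1$; then $\bigvee_bt_b(x)$ is a tautology. The last claims follow from Theorem~\ref{class}.
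\end{proof}

It is shown in~\cite[\S5]{BCN} that, for each finite lattice algebra $\A$ and each class $\K$ of frames, validity of $\A$-formulas in $\K$ reduces in polynomial time to validity of classical formulas in $\K$. Theorem~\ref{char}(2) supplies the opposite reduction.

\begin{Cor}
If $\A$ has a diagonal term, then over any class of frames the $\A$-valued and the classical validity problems are polynomial-time many-one equivalent. In particular, by Ladner's results~\cite{Lad}, $\A$-valued validity is PSPACE-complete over all frames, over reflexive frames and over preorders, and is coNP-complete over equivalence relations.
\end{Cor}

\section{Conclusion}\label{con}

The classes of frames that a non-trivial finite lattice algebra defines depend on just three facts: whether it has a diagonal term, whether it has one once its bounds are named, and whether it has a tautology. The full classical power requires neither distributivity, nor a negation, nor a Boolean quotient.

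Two related questions are not addressed by our argument. First, the translation uses both modalities, with $\Box$ in the formulas $\lambda_a$ and $\Diamond$ in the formulas $\mu_a$. We do not know the corresponding classification for languages with only one of them. Second, under its stronger hypothesis the translation of~\cite{BCN} also preserves global consequence from premises, whereas we have only considered validity. It would be interesting to know which algebras admit a translation with that additional property.

\end{document}
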